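\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\std}{\omega_{\mathrm{std}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Powers of the first Chern class and Donaldson's 4-6 question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschi and Wang showed that Smith's inequivalent symplectic $4$-manifolds are counterexamples to Donaldson's 4-6 question. We deduce this from a single application of the binomial theorem, without determining how diffeomorphisms of the product act on cohomology. The same argument shows that the examples stay inequivalent after multiplication by any closed symplectic manifold. We also shorten the proof of the companion result, that a simply-connected symplectic $4$-manifold has its Gromov--Witten invariants determined by its product with spheres.
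\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Exotic smooth structures on a closed simply-connected $4$-manifold can no longer be told apart once the manifold is multiplied by $S^2$. Donaldson asked whether symplectic structures on the product retain exactly the information that was lost, \cite[\S 14.1]{MS17}. The simply-connected case is the Stabilising Conjecture of \cite{RT97}.

\medskip
\noindent\textbf{Donaldson's 4-6 question}: \textit{Suppose two closed symplectic $4$-manifolds are homeomorphic. Are they diffeomorphic precisely when their products with $(S^2,\std)$ are deformation equivalent?}
\medskip

Hirschi and Wang \cite{HW} answered this in the negative. Their main theorem gives infinitely many homeomorphism types of closed simply-connected $4$-manifolds, each with two symplectic forms that stay inequivalent after taking the product with $(S^2,\std)^k$, for all $k\geq 1$. We give a simpler proof, which yields more.

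\begin{intro}\label{thm:A}
For every $r\geq 3$ there is a closed simply-connected smooth $4$-manifold $Z_r$ of Euler characteristic $12(r+2)$, with symplectic forms $\omega_+$ and $\omega_-$, such that for every closed symplectic manifold $(Y,\sigma)$ the forms $\omega_+\oplus\sigma$ and $\omega_-\oplus\sigma$ on $Z_r\times Y$ are deformation inequivalent.
\end{intro}

The Euler characteristic shows that the $Z_r$ are pairwise non-homeomorphic, so the theorem of Hirschi and Wang is the case $Y=(S^2)^k$. The case $Y=\CP^k$ gives \cite[Theorem 4.1]{HW}, now with simply-connected examples.

The second result of \cite{HW} supports the other implication in the question. We give a shorter proof of it as well, independent of Theorem~\ref{thm:A}.

\begin{intro}[Hirschi--Wang]\label{thm:B}
Let $(X_0,\omega_0)$ and $(X_1,\omega_1)$ be closed simply-connected symplectic $4$-manifolds whose products with $(S^2,\std)^k$ are deformation equivalent for some $k\geq 1$. Then some homeomorphism $\phi\colon X_0\to X_1$ satisfies $\phi^*c_1(\omega_1)=c_1(\omega_0)$ and
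\begin{equation}\label{eq:same}
\GW^{X_0}_{g,n,A}(\phi^*\alpha_1,\dots,\phi^*\alpha_n)=\GW^{X_1}_{g,n,\phi_*A}(\alpha_1,\dots,\alpha_n)
\end{equation}
for all $g,n\geq 0$, $A\in H_2(X_0;\bZ)$ and $\alpha_i\in H^*(X_1;\bQ)$.
\end{intro}

\subsection{Background}
Manifolds are connected, and coefficients are integral unless we say otherwise.

\begin{definition}
A \emph{deformation equivalence} from $(M_0,\Omega_0)$ to $(M_1,\Omega_1)$ is a diffeomorphism $f\colon M_0\to M_1$ such that $f^*\Omega_1$ and $\Omega_0$ are joined by a path of symplectic forms.
\end{definition}

Such a map preserves the symplectic orientation and the first Chern class. McMullen and Taubes \cite{MT99} found the first $4$-manifold with two inequivalent symplectic forms. Smith \cite{Smi00} modified their construction so that the divisibility of $c_1$ distinguishes the forms. He also observed, \cite[Corollary 1.4]{Smi00}, that this defeats the analogue of Donaldson's question in which $S^2$ is replaced by a manifold whose first Chern class is divisible by an integer greater than $2$. The sphere escapes this observation, because $c_1(X\times S^2)$ has divisibility $2$ or $1$ according to whether or not $X$ is spin.

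The insight that first Chern classes nevertheless suffice is due to Hirschi and Wang. Their proof in \cite[\S\S 2--3]{HW} has three steps. The signature theorem and the invariance of $p_1$ show that a diffeomorphism of the product preserves $H^2(X)$; they note a related argument of Ruan \cite{Rua94}. The diffeomorphism is then shown to induce a cohomology equivalence of $X$. Finally, the images of the sphere classes are controlled in order to compare first Chern classes on $X$.

\subsection{Strategy of proof}
None of these steps is needed for Theorem~\ref{thm:A}. In Smith's examples the class $c=c_1(X)$ has square zero. If $h$ is the positive generator of $H^2(S^2)$, then
\[
c_1(X\times S^2)^2=(c+2h)^2=4\,c\,h .
\]
So the divisibility of $c$, which is lost in the first Chern class of the product, reappears in its square. For other factors we take a higher power. This is done in \S\ref{sec:powers}.

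The only other input is the existence of Smith's examples, which \cite{HW} also quotes. For completeness, we derive it from Gompf's symplectic sum in \S\ref{sec:examples}.

For Theorem~\ref{thm:B} we keep the idea of \cite{HW} of applying the product formula and cancelling a non-zero invariant of $S^2$. The saving is in the construction of $\phi$. One lemma on classes of square zero replaces the four cases treated there, and its proof involves no curve counts. Such classes were used in a similar way by Hatanaka \cite{Hat13} to study product decompositions of toric manifolds.

\section{From four dimensions to products}\label{sec:powers}

In this section, cohomology is taken modulo torsion. The \emph{divisibility} $\dv(a)$ of a class $a$ is the greatest common divisor of its coordinates in any basis. It is preserved by diffeomorphisms and vanishes only for $a=0$. By the K\"unneth theorem, the cross products of basis elements form a basis for the cohomology of a product, so $\dv(a\times b)=\dv(a)\dv(b)$.

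\begin{proposition}\label{prop:powers}
Let $\omega_\pm$ be symplectic forms on a closed manifold $X$ whose first Chern classes $c_\pm$ satisfy $c_\pm^2=0$ and $\dv(c_+)\neq\dv(c_-)$. Then $\omega_+\oplus\sigma$ and $\omega_-\oplus\sigma$ are deformation inequivalent for every closed symplectic manifold $(Y,\sigma)$.
\end{proposition}

\begin{proof}
Put $y=c_1(\sigma)$ and let $m\geq 0$ be the largest integer with $y^m\neq 0$. Since $c_\pm^2=0$ and $y^{m+1}=0$, the binomial theorem gives
\[
c_1(\omega_\pm\oplus\sigma)^{m+1}=(c_\pm\times 1+1\times y)^{m+1}=(m+1)\,c_\pm\times y^m .
\]
These two classes have different divisibilities, namely $(m+1)\dv(c_\pm)\dv(y^m)$. A deformation equivalence would pull one back to the other, so none exists.
\end{proof}

For $Y=(S^2)^k$ we have $m=k$, and the two divisibilities are $2^k(k+1)!\,\dv(c_\pm)$.

\section{Simply-connected examples}\label{sec:examples}

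\begin{proposition}[Smith, {\cite[Theorem 1.5 and \S 3]{Smi00}}]\label{prop:smith}
For every $r\geq 3$ there is a closed simply-connected smooth $4$-manifold $Z_r$ with $\chi(Z_r)=12(r+2)$, carrying symplectic forms $\omega_\pm$ with the following properties.
\begin{enumerate}
\item Each $c_1(\omega_\pm)$ is dual to an integral combination of disjoint tori of self-intersection zero.
\item The integer $r$ divides $c_1(\omega_+)$ but not $c_1(\omega_-)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (1) both first Chern classes have square zero, and by (2) their divisibilities differ. Apply Proposition~\ref{prop:powers}.
\end{proof}

A reader content to quote Smith may stop here. The rest of this section verifies Proposition~\ref{prop:smith}, following \cite{MT99,Smi00}. We use two standard facts.

\medskip
\noindent\textit{(Elliptic surfaces, \cite{GS99})} For $m\geq 1$ there is a K\"ahler surface $E(m)$ with an elliptic fibration $p\colon E(m)\to\CP^1$, Euler characteristic $12m$ and canonical bundle $p^*\mathcal O(m-2)$, in which the complement of a regular fibre is simply connected.

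\medskip
\noindent\textit{(Symplectic sum, \cite[\S 1]{Gom95})} Let $T$ and $F$ be symplectic tori of equal area in two symplectic $4$-manifolds, identified by an orientation-preserving diffeomorphism. Suppose they have tubular neighbourhoods $T\times D$ and $F\times D$, with positively oriented coordinates $w$ and $w'$ on the unit disc $D$. Delete $\{|w|\leq\varepsilon\}$ and $\{|w'|\leq\varepsilon\}$, and glue the remaining collars by $ww'=\varepsilon$. After an isotopy, the two symplectic forms patch to one on the resulting manifold. In particular, its canonical bundle is glued from those of the two pieces.

\begin{proof}[Proof of Proposition~\ref{prop:smith}]
\emph{The manifold.} In $\bT^3=\bR^3/\bZ^3$, with coordinates $x,y,z$, take the disjoint circles
\[
L_1=\{(s,0,\tfrac12)\},\quad L_2=\{(\tfrac12,s,0)\},\quad L_3=\{(0,\tfrac12,s)\},\quad L_4=\{(s,s,s)\},
\]
oriented by $s$. Let $T_i=L_i\times S^1_t\subset\bT^4$, and set $(m_1,m_2,m_3,m_4)=(1,1,1,r-1)$. Define $Z_r$ by summing $\bT^4$ along each $T_i$ with a copy of $E(m_i)$ along a regular fibre $F_i$. Here $T_i$ is identified with $F_i$ by an orientation-preserving affine map, $w$ is an affine normal coordinate, and $w'$ is pulled back from a holomorphic coordinate on $\CP^1$.

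Tori have Euler characteristic zero, so $\chi(Z_r)=12\sum m_i=12(r+2)$. By van Kampen's theorem, gluing in the $i$th piece kills the meridian of $T_i$ and the image of $\pi_1(T_i)$. These images generate $\pi_1(\bT^4)$, so $Z_r$ is simply connected.

\emph{The forms.} The constant forms
\[
\eta_\pm=(dx+dy\pm dz)\wedge dt+dy\wedge dz
\]
are symplectic and induce the same orientation on $\bT^4$, which is the one we use. Their integrals over $T_1,\dots,T_4$ are $1,\,1,\,\pm1,\,2\pm1$. Give $E(m_i)$ the multiple of its K\"ahler form for which $F_i$ has the same integral as $T_i$.

The multiple is negative only for $\eta_-$ and $i=3$. In that case the tangential and normal symplectic orientations are reversed on both sides, so $w$ and $w'$ must be replaced by their conjugates. This does not change the gluing $ww'=\varepsilon$. Both symplectic sums therefore give forms $\omega_\pm$ on the same manifold $Z_r$.

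\emph{The Chern classes.} Let $\lambda_i$ be a small translate of $L_i$ lying outside the gluing regions, and put $\tau_i=[\lambda_i\times S^1]\in H_2(Z_r)$. This is also the class of a regular fibre of $E(m_i)$. We claim that
\begin{equation}\label{eq:canonical}
-\mathrm{PD}\,c_1(\omega_\pm)=\tau_1+\tau_2\pm\tau_3+(r-1)\tau_4 .
\end{equation}
Let $\zeta$ be a flat holomorphic coordinate on $F_i$, also viewed on $T_i$. Trivialise the canonical bundle of $\bT^4$ by a translation-invariant section. Near $T_i$ it is homotopic to $d\zeta\wedge dw$. On $E(m_i)$ choose a meromorphic $2$-form with divisor $m_iF_i'-2F_i$, where $F_i'$ is a regular fibre outside the gluing region. On the collar it is homotopic, through nowhere-vanishing sections, to
\[
d\zeta\wedge\frac{dw'}{(w')^2}=-\frac1\varepsilon\,d\zeta\wedge dw .
\]
The sections thus patch to a section of the canonical bundle of $Z_r$ with zero locus $\sum m_iF_i'$. For $\eta_-$ and $i=3$ everything is conjugated, which reverses the orientation of $F_3'$. This proves \eqref{eq:canonical}, and with it (1).

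\emph{The divisibilities.} In the homology of $\bT^3\setminus\bigcup L_i$, consider the class $\delta=\lambda_4-\lambda_1-\lambda_2-\lambda_3$. It vanishes in $H_1(\bT^3)$, so it is a combination of meridians. The involution $-\mathrm{id}$ of $\bT^3$ preserves each $L_i$. It reverses the direction of $L_i$ and rotates the normal plane by $\pi$, so it fixes the class of each meridian and negates each $\lambda_i$. Hence $\delta=-\delta$. As $H_2(Z_r)$ is torsion-free, $\tau_4=\tau_1+\tau_2+\tau_3$, and \eqref{eq:canonical} becomes
\[
-\mathrm{PD}\,c_1(\omega_+)=r\tau_4,\qquad -\mathrm{PD}\,c_1(\omega_-)=r\tau_4-2\tau_3 .
\]
The torus $\{z=\frac14,\ t=0\}$ misses $T_1$ and $T_2$ and meets each of $T_3$ and $T_4$ transversely once. Remove discs around these two points, and cap off the boundary circles in the simply-connected pieces coming from $E(m_3)$ and $E(m_4)$. The resulting class $S$ has $S\cdot\tau_3=\pm1$. Therefore $\langle c_1(\omega_-),S\rangle\equiv\pm2\not\equiv0\pmod r$, which proves (2).
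\end{proof}

\begin{remark}
The symmetric position of the circles ensures that the relation among the $[T_i]$ survives in $Z_r$. A priori it holds there only modulo rim tori; see \cite{Ham09} for their role in the canonical class of a sum.
\end{remark}

\section{From products to four dimensions}

We turn to Theorem~\ref{thm:B}. Write $(M_j,\Omega_j)=(X_j,\omega_j)\times(S^2,\std)^k$, and let $h_1,\dots,h_k\in H^2(M_j)$ be the positive generators of the sphere factors. Let $\Phi\colon H^*(M_1)\to H^*(M_0)$ be induced by a deformation equivalence.

\subsection{Classes of square zero}
We need the following two results on $4$-manifolds.

\medskip
\noindent\textit{(Realisation, \cite{Fre82}, \cite[\S 10.1]{FQ90})} Every isomorphism between the intersection forms of closed oriented simply-connected smooth $4$-manifolds is induced by a homeomorphism.

\medskip
\noindent\textit{(Classification)} A minimal closed symplectic $4$-manifold with $c_1(\omega)\cdot[\omega]>0$ is diffeomorphic to $\CP^2$ or to a sphere bundle over a surface, \cite{Liu96,OO96}. Every symplectic form on $S^2\times S^2$ is diffeomorphic to a product form, \cite{LL95,LM96}.

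\begin{lemma}\label{lem:split}
At least one of the following holds.
\begin{enumerate}
\item The map $\Phi$ permutes the $h_i$, and its restriction to $H^*(X_1)$ is induced by a homeomorphism $\phi\colon X_0\to X_1$ with $\phi^*c_1(\omega_1)=c_1(\omega_0)$.
\item Both $(X_j,\omega_j)$ are deformation equivalent to $(S^2,\std)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in H^2(X_j)$ and $t_i\in\bZ$ we have
\begin{equation}\label{eq:square}
\Bigl(a+\sum_i t_ih_i\Bigr)^2=a^2+2\sum_i t_i\,ah_i+2\sum_{i<l}t_it_l\,h_ih_l .
\end{equation}
So a primitive class of square zero in $H^2(M_j)$ either is one of the $\pm h_i$ or lies in $H^2(X_j)$. We apply this to the classes $\Phi(h_i)$.

Suppose first that $\Phi$ permutes the $h_i$ up to sign. Dividing by the ideal they generate gives a ring isomorphism $\psi\colon H^*(X_1)\to H^*(X_0)$. For $a\in H^2(X_1)$ write $\Phi(a)=\psi(a)+\sum t_i(a)h_i$. The $H^4(X_0)\,h_i$-component of the equation $\Phi(a)^3=0$ reads $3t_i(a)\psi(a)^2=0$. Thus the product of the linear form $t_i$ with the non-zero quadratic form $a\mapsto a^2$ vanishes identically, and so $t_i=0$. As $H^2(X_1)$ generates the ring $H^*(X_1)$, the map $\Phi$ restricts to $\psi$ on it.

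The equation $\Phi c_1(\Omega_1)=c_1(\Omega_0)$ now shows that $\psi c_1(\omega_1)=c_1(\omega_0)$ and that $\Phi$ permutes the $h_i$ without signs. Since $\Phi$ preserves orientations, so does $\psi$. Realisation gives (1).

Otherwise, $a:=\Phi(h_i)$ lies in $H^2(X_0)$ for some $i$. The annihilator of $h_i$ in $H^2(M_1)$ has rank $1$, while that of $a$ in $H^2(M_0)$ has rank $b_2(X_0)-1$. Hence $b_2(X_1)=b_2(X_0)=2$.

As $a$ is primitive, the ideal $(a)$ contains $H^4(X_0)$. By \eqref{eq:square}, all squares of classes in $H^2(M_0)$ are then even modulo $(a)$. The same holds in $M_1$ modulo $(h_i)$, so $X_1$ has even intersection form. By \eqref{eq:square} again, all squares of degree-two classes are even in $M_1$, and hence in $M_0$. Both intersection forms are therefore even of rank two, that is, hyperbolic.

It follows that $c_1(\omega_j)$ is even, with square $2\chi(X_j)+3\operatorname{sign}(X_j)=8$. So $c_1(\omega_j)=2(u_j+v_j)$ for a basis with $u_j^2=v_j^2=0$ and $u_jv_j=1$. Up to sign, the primitive classes of square zero in $H^2(M_j)$ are the elements of the basis $B_j=\{u_j,v_j,h_1,\dots,h_k\}$. Their sum is $\frac12c_1(\Omega_j)$, so $\Phi(B_1)=B_0$.

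The top power of a real class is a non-zero multiple of the product of its coordinates in $B_j$. These coordinates therefore keep their signs along a path of symplectic forms. The $h_l$-coordinates of both $[\Omega_j]$ are positive, so the coordinate of $[\Omega_0]$ at $a\in\{u_0,v_0\}$ is positive. Since $[\omega_0]^2>0$, all coordinates of $[\Omega_0]$ are positive, and hence so are all those of $[\Omega_1]$. Thus $c_1(\omega_j)\cdot[\omega_j]>0$ for $j=0,1$. An even $4$-manifold is minimal, so Classification gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
As in \cite{HW}, we use the classes $\GW^M_{g,n,A}(\alpha_1,\dots,\alpha_n)\in H^*(\Mbar_{g,n};\bQ)$ constructed in \cite{HS24}; for $2g-2+n\leq0$ they are rational numbers. They are invariant under deformation equivalence and, by \cite{Hir23}, satisfy the axioms of Kontsevich and Manin \cite{KM94}. For simply-connected $M$ and $N$, classes of even degree and $n\geq3$, the product formula of \cite{HS24} reads
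\[
\GW^{M\times N}_{g,n,(A,B)}(\alpha_1\times\beta_1,\dots,\alpha_n\times\beta_n)
=\GW^M_{g,n,A}(\alpha_1,\dots,\alpha_n)\cdot\GW^N_{g,n,B}(\beta_1,\dots,\beta_n).
\]

In case (2) of Lemma~\ref{lem:split}, take $\phi$ to be a deformation equivalence. Suppose then that we are in case (1).

It suffices to prove \eqref{eq:same} for $n\geq3$. Indeed, in the stable range, inserting the class $1$ pulls an invariant back along $\Mbar_{g,n+1}\to\Mbar_{g,n}$, and this pullback is injective on rational cohomology. In the unstable range there are no stable maps of class $A=0$, and for $A\neq0$ the divisor equation, which \cite{Hir23} also proves in this range, lets us add marked points.

Let $*$ be the quantum product of $S^2$ with the Novikov variable set to $1$, so that $h*h=1$. The diagonal of $S^2\times S^2$ is dual to $h\times1+1\times h$. The genus reduction and splitting axioms therefore give
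\[
\sum_d\bigl\langle\GW^{S^2}_{g,n,d}(1,\dots,1,\beta),[\mathrm{pt}]\bigr\rangle=\int_{S^2}\beta*(2h)^{*g}.
\]
For $\beta=h^{*(g+1)}\in\{1,h\}$ the right-hand side is $2^g$, as in \cite[\S 5.1]{HW}. Hence, for some $d$, the homogeneous class $\GW^{S^2}_{g,n,d}(1,\dots,1,\beta)$ is a non-zero scalar $\kappa$. Applying the product formula $k$ times, we obtain
\[
\GW^{M_j}_{g,n,(A,d,\dots,d)}(\alpha_1,\dots,\alpha_{n-1},\alpha_n\times\beta^{\times k})=\kappa^k\,\GW^{X_j}_{g,n,A}(\alpha_1,\dots,\alpha_n)
\]
for all $A\in H_2(X_j)$ and $\alpha_i\in H^*(X_j;\bQ)$. Both $(d,\dots,d)$ and $\beta^{\times k}$ are unchanged by permuting the sphere factors. So $\Phi$ identifies the left-hand sides for $j=0$ and $j=1$, with the classes on $X_0$ and $X_1$ matched by $\phi$. Dividing by $\kappa^k$ gives \eqref{eq:same}. \qed

\end{document}
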